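\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\SS{\mathbb S}
\def\H{\mathbb H}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\D}{\mathcal D}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}
\newcommand{\kk}{\mathbf k}
\newcommand{\hpsi}{\widehat\psi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Invariant connections on spheres from the determinant]{Invariant affine connections on odd dimensional spheres\\ from the determinant}
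\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draper, Garv\'{\i}n and Palomo classified the $\SU(n+1)$-invariant affine connections on the round sphere $\SS^{2n+1}$, singling out those which are metric, those with skew-torsion and those which are Einstein with skew-torsion. We give a short and elementary proof of the whole classification, explicit formulas included. All the invariant connections are written in terms of the Hermitian product and the determinant of $\C^{n+1}$. The determinant induces a complex $n$-form on the sphere, and this single form accounts for the exceptional behaviour of $\SS^3$, $\SS^5$ and $\SS^7$. Its invariance is evident, and the Einstein equation reduces to comparing the norms of two $2$-forms.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simpler proof of the classification of the invariant Riemann-Cartan structures on the spheres $\SS^{2n+1}=\SU(n+1)/\SU(n)$. The problem lies between two classical subjects, which we first recall.

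The first is the theory of invariant connections. Nomizu \cite{Nomizu} encoded the invariant affine connections of a reductive homogeneous space as equivariant products on a reductive complement. This makes it possible to count them, although further work is needed to turn a product into a formula for a covariant derivative.

The second is the geometry of metric connections with totally skew-symmetric torsion, or skew-torsion, surveyed in \cite{Srni}. Following Agricola and Ferreira \cite{AgriFerr}, a Riemannian manifold $(M,g)$ with such a connection $\nabla$ is called \emph{$\nabla$-Einstein} if
\begin{equation}\label{einstein}
\Sym(\Ric^\nabla)=\frac{s^\nabla}{\dim M}\,g,
\end{equation}
where $\Sym(\Ric^\nabla)$ is the symmetric part of the Ricci tensor and $s^\nabla$ is its trace. For the round sphere, the two subjects meet in the following questions.

\begin{quote}
{\it What are the $\SU(n+1)$-invariant connections on $\SS^{2n+1}$? Which of them are metric, which have skew-torsion, and which solve \eqref{einstein}?}
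\end{quote}

Draper, Garv\'{\i}n and Palomo answered them in \cite{DGP}. To state their result, let $\eta$ and $\Phi$ be the contact form and the fundamental $2$-form of the Sasakian structure, and put
\begin{equation}\label{upsilon}
\Upsilon_p(X_1,\dots,X_n)=\det(X_1,\dots,X_n,p),\qquad X_1,\dots,X_n\in T_p\SS^{2n+1}\subset\C^{n+1}.
\end{equation}

\begin{theorem}[\cite{DGP}]\label{main}
Let $g$ be the metric of curvature $1$ on $\SS^{2n+1}$, $n\ge1$, and $\nabla^g$ its Levi-Civita connection.
\begin{enumerate}
\item[a)] The $\SU(n+1)$-invariant affine connections, the metric ones among them, and the metric ones with skew-torsion form affine spaces of dimensions $(7,3,1)$ for $n\ge4$, $(9,5,3)$ for $n=3$, $(13,7,3)$ for $n=2$ and $(27,9,1)$ for $n=1$.
\item[b)] The invariant metric connections with skew-torsion are given by $g(\nabla_XY-\nabla^g_XY,Z)=A(X,Y,Z)$, where, for $r\in\R$ and $q\in\C$,
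\begin{equation}\label{skew}
A=\begin{cases}
r\,\eta\wedge\Phi&\text{if } n\ne2,3,\\
r\,\eta\wedge\Phi-\re(q\Upsilon)&\text{if } n=3,\\
r\,\eta\wedge\Phi-\eta\wedge\im(\bar q\Upsilon)&\text{if } n=2.
\end{cases}
\end{equation}
\item[c)] Such a connection satisfies \eqref{einstein} always if $n=1$, exactly when $|q|^2=r^2$ if $n=3$, and exactly when $\nabla=\nabla^g$ if $n=2$ or $n\ge4$.
\end{enumerate}
\end{theorem}

We also prove the explicit formulas of \cite{DGP} for all the metric connections and for the Ricci tensors in c). In that paper they are written with the $3$-Sasakian structure of $\SS^7$ and the nearly K\"ahler structure of $\SS^6$, and we recover them in that form.

The proof in \cite{DGP} applies Nomizu's Theorem, decomposes the relevant tensor products, and then looks, in each dimension, for tensor fields extending the products found at the origin. The hardest step is the $\SU(4)$-invariance of $\Omega=\frac12(\eta_2\wedge d\eta_2-\eta_3\wedge d\eta_3)$ on $\SS^7$. It takes three lemmas, one of them a connectedness argument in a Grassmannian. On $\SS^5$ the invariance is obtained from the action of $G_2$ on the octonions. We know of no later simplification. The sequel on Berger spheres \cite{Berger} quotes both the classification and the invariance of $\Omega$ from \cite{DGP}, and the study of $3$-Sasakian homogeneous manifolds in \cite{DOP} also proceeds through Nomizu's Theorem.

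Our argument runs in the opposite direction. We begin with the global tensors $g$, $\eta$, $\Phi$ and $\Upsilon$, which are invariant by their very definition, and use diagonal matrices and signed transpositions to show that they yield every invariant $(0,3)$-tensor. Since $\Upsilon$ has degree $n$, it can contribute only when $n\le3$. All $n\ge2$ are treated at once, and neither Nomizu's Theorem nor any decomposition into irreducible modules is needed. Quaternions and octonions enter only afterwards, to translate the answer into the notation of \cite{DGP}. In particular, the invariance of $\Omega$ becomes the identity $\Omega=-\re\Upsilon$, proved in a few lines.

The ingredients are classical, and our contribution is their use in this problem. Up to sign, $\Upsilon$ is the contraction of the holomorphic volume form of the cone with the radial field, a standard construction in Sasaki-Einstein geometry \cite{BG,CS}. That the invariants of the special unitary group come from Hermitian products and determinants is the first fundamental theorem of invariant theory \cite{Weyl}. Bernig \cite{Bernig} used it in the same spirit for forms on the sphere bundle of $\C^n$, and invariant forms of low degree on homogeneous spheres also appear in \cite{AHL}. The case of that theorem which we need is proved here directly. Finally, \cite{DGP} already computes $\Omega$ at the origin as minus the real part of a $3\times3$ determinant, and remarks that $\Omega$ extends this determinant.

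Section~2 collects two standard lemmas on the difference tensor. Section~3 determines the invariant $(0,3)$-tensors, and Section~4 deduces Theorem~\ref{main} for $n\ge2$. Sections~5 and~6 give the translations for $\SS^7$ and $\SS^5$, and the former also contains the curvature of the $\nabla$-Einstein connections. The immediate case of $\SS^3$ is in Section~7, and an appendix tabulates the results.

\section{Preliminaries}

Our conventions are $(\alpha\wedge\beta)(X,Y)=\alpha(X)\beta(Y)-\alpha(Y)\beta(X)$ for $1$-forms and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Forms carry the inner product for which the monomials in an orthonormal coframe are orthonormal.

Every affine connection on a Riemannian manifold $(M,g)$ is $\nabla=\nabla^g+\D$ for a unique $(1,2)$-tensor field $\D$. We describe $\nabla$ by the $(0,3)$-tensor field
$$
A(X,Y,Z)=g(\D(X,Y),Z).
$$
If a group acts on $M$ by isometries, it preserves $\nabla^g$. Hence \emph{$\nabla$ is invariant if and only if $A$ is invariant}. Write $\omega_\nabla(X,Y,Z)=g(T^\nabla(X,Y),Z)$, where $T^\nabla$ is the torsion. A metric connection has \emph{skew-torsion} when $\omega_\nabla$ is a $3$-form. The next two lemmas are well known \cite{Srni,FriIva}.

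\begin{lemma}\label{dictionary}
The connection $\nabla$ is metric if and only if $A$ is skew-symmetric in its last two arguments. In that case, the following are equivalent: $\nabla$ has skew-torsion; $\nabla$ has the same geodesics as $\nabla^g$; $A$ is a $3$-form. When they hold, $\omega_\nabla=2A$.
\end{lemma}

\begin{proof}
The first claim follows from $(\nabla_Xg)(Y,Z)=-A(X,Y,Z)-A(X,Z,Y)$. The geodesics agree if and only if $\D(X,X)=0$ for all $X$, which for a metric connection means that $A$ is a $3$-form. Finally, $\omega_\nabla(X,Y,Z)=A(X,Y,Z)-A(Y,X,Z)$, and for a metric connection this gives
$$
2A(X,Y,Z)=\omega_\nabla(X,Y,Z)-\omega_\nabla(Y,Z,X)+\omega_\nabla(Z,X,Y).
$$
So if either of $A$ and $\omega_\nabla$ is a $3$-form, then $\omega_\nabla=2A$.
\end{proof}

\begin{lemma}\label{ricci}
If $A$ is a $3$-form, then $\Sym(\Ric^\nabla)(X,Y)=\Ric^g(X,Y)-2\langle\iota_XA,\iota_YA\rangle$.
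\end{lemma}

\begin{proof}
Expanding the curvature of $\nabla^g+\D$, and using that each $\D(X,-)$ is skew-adjoint, we get
\begin{equation}\label{curv}
\begin{split}
g(R^\nabla(X,Y)Z,W)={}&g(R^g(X,Y)Z,W)+(\nabla^g_XA)(Y,Z,W)-(\nabla^g_YA)(X,Z,W)\\
&+g(\D(X,Z),\D(Y,W))-g(\D(Y,Z),\D(X,W)).
\end{split}
\end{equation}
Put $X=W=v_j$ and sum over an orthonormal basis. The second term on the right is skew-symmetric in $Y,Z$, and the third and fifth vanish. The fourth gives
$-\sum_{j,k}A(Y,v_j,v_k)A(Z,v_j,v_k)=-2\langle\iota_YA,\iota_ZA\rangle$.
\end{proof}

\section{Odd dimensional spheres}

Let $h(u,v)=\sum_j u_j\bar v_j$ be the Hermitian product of $\C^{n+1}$, let $e_1,\dots,e_{n+1}$ be the standard basis, and let $N_p=p$ be the radial vector field. Put $g=\re h$ and $\Phi=\im h$, so that $\Phi(u,v)=g(u,\ii v)$. We use the same letters for their restrictions to $\SS^{2n+1}$. The Sasakian structure of the sphere is
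$$
\xi_p=-\ii p,\qquad \eta=g(-,\xi)=\iota_N\Phi,\qquad \psi(X)=\ii X-\eta(X)N.
$$
Thus $\Phi(X,Y)=g(X,\psi(Y))=-g(\psi(X),Y)$. Vectors orthogonal to $\xi$ are called \emph{horizontal}, and $\gamma=g-\eta\otimes\eta=-g(\psi^2(-),-)$ is the horizontal part of the metric. The form $\Upsilon$ of \eqref{upsilon} satisfies
\begin{equation}\label{type}
\Upsilon(X_1,\dots,X_{n-1},\psi(X_n))=\ii\,\Upsilon(X_1,\dots,X_n),
\end{equation}
and $\gamma$, $\Phi$ and $\Upsilon$ vanish whenever one argument is $\xi$. The group $\SU(n+1)$ acts $\C$-linearly and preserves $h$ and $\det$, so \emph{all these tensors are invariant}.

The action is transitive, and so an invariant tensor is determined by its value at $o=e_{n+1}$. The isotropy group $\SU(n)$ acts on $T_o\SS^{2n+1}=\C^n\oplus\R\xi_o$ by matrix multiplication on $\C^n$, fixing $\xi_o$. In the coordinates $z_j=x_j+\ii y_j$, the forms $\eta,dx_1,dy_1,\dots,dx_n,dy_n$ are an orthonormal coframe at $o$, and
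\begin{equation}\label{origin}
\gamma_o=\sum_{j=1}^n(dx_j^2+dy_j^2),\qquad \Phi_o=-\sum_{j=1}^n dx_j\wedge dy_j,\qquad \Upsilon_o=dz_1\wedge\dots\wedge dz_n.
\end{equation}
For $n\ge2$, consider the following real vector spaces of bilinear and trilinear forms:
$$
\mathcal B_n=\begin{cases}\Span\{\gamma,\Phi,\re\Upsilon,\im\Upsilon\}&\text{if }n=2,\\ \Span\{\gamma,\Phi\}&\text{if }n\ne2,\end{cases}
\qquad
\mathcal C_n=\begin{cases}\Span\{\re\Upsilon,\im\Upsilon\}&\text{if }n=3,\\ 0&\text{if }n\ne3.\end{cases}
$$
By \eqref{origin}, the listed generators are linearly independent.

\begin{proposition}\label{tensors}
For $n\ge2$, the $\SU(n+1)$-invariant $(0,3)$-tensor fields on $\SS^{2n+1}$ are exactly
\begin{equation}\label{general}
\begin{split}
A(X,Y,Z)={}&c\,\eta(X)\eta(Y)\eta(Z)+\eta(X)b_1(Y,Z)+\eta(Y)b_2(X,Z)\\
&+\eta(Z)b_3(X,Y)+C(X,Y,Z),
\end{split}
\end{equation}
with unique $c\in\R$, $b_1,b_2,b_3\in\mathcal B_n$ and $C\in\mathcal C_n$. They form a space of dimension $7$ if $n\ge4$, $9$ if $n=3$ and $13$ if $n=2$.
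\end{proposition}

\begin{proof}
The tensors \eqref{general} are invariant, and $c$, $b_i$ and $C$ are recovered by evaluating $A$ on $\xi$ and on horizontal vectors. Hence they form a space of dimension $d_n=1+3\dim\mathcal B_n+\dim\mathcal C_n$, which is $7$, $9$ or $13$ as stated. Linearly independent real forms stay independent after complexification. It is therefore enough to show that an $\SU(n)$-invariant complex trilinear form on $T_o\SS^{2n+1}\otimes\C$ is determined by $d_n$ of its components.

Let $\xi,u_j,\bar u_j$ be the basis dual to $\eta,dz_j,d\bar z_j$. Given a triple of basis vectors, let $m_j$ be the number of times $u_j$ occurs in it minus the number of times $\bar u_j$ occurs. The diagonal matrix with unit complex numbers $t$ and $t^{-1}$ in places $j$ and $k$, and $1$ elsewhere, multiplies the corresponding component by $t^{m_j-m_k}$. So the component vanishes unless $m_1=\dots=m_n$. Since $\sum_j|m_j|\le3$, the common value is $0$, or else it is $\pm1$ and $n\le3$. Up to order, the surviving triples are the following.
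\begin{enumerate}
\item[i)] For every $n$: $(\xi,\xi,\xi)$ and $(\xi,u_j,\bar u_j)$.
\item[ii)] For $n=3$: $(u_1,u_2,u_3)$ and its conjugate.
\item[iii)] For $n=2$: $(\xi,u_1,u_2)$ and its conjugate.
\end{enumerate}
Now use the matrix in $\SU(n)$ with $e_j\mapsto e_k$, $e_k\mapsto-e_j$ which fixes the other basis vectors. It acts by the same rule on the $u$'s and on the $\bar u$'s. Thus, for each of the six orderings of $(\xi,u_j,\bar u_j)$, the component does not depend on $j$, and i) leaves $1+6$ components. In ii) and iii), the component changes sign when two indices are interchanged. So ii) leaves $2$ components, and iii) leaves $2$ for each of the three positions of $\xi$. The totals are $7$, $7+2$ and $7+6$.
\end{proof}

\section{Invariant affine connections on $\SS^{2n+1}$ for $n\ge2$}

By Section~2, Proposition~\ref{tensors} is already the list of all the invariant affine connections. It remains to impose symmetries on \eqref{general} and to compute two norms.

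\subsection{Metric connections and skew-torsion}

\begin{theorem}\label{metric}
For $n\ge2$, the $\SU(n+1)$-invariant metric connections on $\SS^{2n+1}$ correspond to the tensors
\begin{equation}\label{metricA}
A(X,Y,Z)=\eta(X)a(Y,Z)-\eta(Y)b(X,Z)+\eta(Z)b(X,Y)+C(X,Y,Z),
\end{equation}
where $a,b\in\mathcal B_n$, $a$ is skew-symmetric and $C\in\mathcal C_n$. They depend on $3$, $5$ and $7$ parameters for $n\ge4$, $n=3$ and $n=2$, respectively. Those with skew-torsion are obtained for $a=b$, that is, they are given by \eqref{skew}. They depend on $1$, $3$ and $3$ parameters.
\end{theorem}

\begin{proof}
Interchange $Y$ and $Z$ in \eqref{general}. By uniqueness, $A$ changes sign if and only if $c=0$, $b_1$ is skew-symmetric and $b_2=-b_3$. By Lemma~\ref{dictionary}, this gives \eqref{metricA}. If $A$ is a $3$-form, then $a(X,Y)=A(\xi,X,Y)=A(X,Y,\xi)=b(X,Y)$ for horizontal $X,Y$, so $a=b$. Conversely, if $a=b$, then $A=\eta\wedge a+C$ is a $3$-form. The counts and \eqref{skew} follow, since all the generators of $\mathcal B_n$ except $\gamma$ are skew-symmetric.
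\end{proof}

To obtain covariant derivatives, write $a=g(P(-),-)$ and $b=g(Q(-),-)$. The terms of \eqref{metricA} which involve $a$ and $b$ contribute
\begin{equation}\label{PQ}
\eta(X)P(Y)+g(Q(X),Y)\,\xi-\eta(Y)Q(X)
\end{equation}
to $\D(X,Y)$. The forms $\Phi$ and $\gamma$ correspond to the endomorphisms $-\psi$ and $-\psi^2=\mathrm{Id}-\eta\otimes\xi$. The choices $(a,b)=(0,\Phi)$, $(0,\gamma)$ and $(-\Phi,0)$ therefore give
\begin{align*}
\D_1(X,Y)&=\Phi(X,Y)\,\xi+\eta(Y)\psi(X),\\
\D_2(X,Y)&=g(X,Y)\,\xi-\eta(Y)X,\\
\D_3(X,Y)&=\eta(X)\psi(Y),
\end{align*}
and $A=\eta\wedge\Phi$ gives $\D_0:=\D_1-\D_3$. (The tensor $\D_2$ is the one written $\nabla^g\psi$ in \cite{DGP}.) For $n\ge4$, the invariant metric connections are thus $\nabla^g+s_1\D_1+s_2\D_2+s_3\D_3$ with $s_i\in\R$, and those with skew-torsion are $\nabla^g+r\D_0$.

\subsection{The $\nabla$-Einstein equation}

\begin{corollary}\label{einsteincor}
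For $n\ge2$, the connection given by \eqref{skew} satisfies
$$
\Sym(\Ric^\nabla)=\begin{cases}
2(n-r^2)\,g-2(n-1)r^2\,\eta\otimes\eta&\text{if }n\ge4,\\
(6-2r^2-4|q|^2)\,g+4(|q|^2-r^2)\,\eta\otimes\eta&\text{if }n=3,\\
(4-2r^2-2|q|^2)\,g-2(r^2+|q|^2)\,\eta\otimes\eta&\text{if }n=2.
\end{cases}
$$
Its scalar curvature is $2n(2n+1)-6nr^2$, $\ 42-18r^2-24|q|^2$ and $20-12(r^2+|q|^2)$, respectively. Equation~\eqref{einstein} holds if and only if $\nabla=\nabla^g$, or $n=3$ and $|q|^2=r^2$.
\end{corollary}

\begin{proof}
The symmetric form $\langle\iota_XA,\iota_YA\rangle$ is invariant, and $\SU(n)$ is transitive on the unit horizontal vectors at $o$. In particular, it can send a horizontal $X$ to $-X$, so $\langle\iota_XA,\iota_\xi A\rangle=0$. The form is therefore $\lambda\gamma+\mu\,\eta\otimes\eta$, where $\lambda=|\iota_{e_1}A|^2$ and $\mu=|\iota_\xi A|^2$ at $o$. From \eqref{origin} we read off
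$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
&\iota_{e_1}A&\lambda&\iota_\xi A&\mu\\ \hline
n\ge4&r\,\eta\wedge dy_1&r^2&r\Phi&nr^2\\
n=3&r\,\eta\wedge dy_1-\re(q\,dz_2\wedge dz_3)&r^2+2|q|^2&r\Phi&3r^2\\
n=2&\eta\wedge\big(r\,dy_1+\im(\bar q\,dz_2)\big)&r^2+|q|^2&r\Phi-\im(\bar q\,dz_1\wedge dz_2)&2r^2+2|q|^2
\end{array}
$$
Each norm is the sum of the squares of the coefficients of the distinct monomials in $\eta,dx_j,dy_j$. As $\Ric^g=2n\,g$, Lemma~\ref{ricci} gives
$$
\Sym(\Ric^\nabla)=2(n-\lambda)\,g+2(\lambda-\mu)\,\eta\otimes\eta.
$$
The formulas follow, and \eqref{einstein} is equivalent to $\lambda=\mu$.
\end{proof}

This proves Theorem~\ref{main} for $n\ge2$.

\section{Invariant connections on $\SS^7$}

\subsection{The $3$-Sasakian description}

As in \cite{DGP}, identify $\C^4$ with $\H^2$ by $z\mapsto(z_1+z_2\jj,z_3+z_4\jj)$. Left multiplication by $\jj$ is then $\jj z=(-\bar z_2,\bar z_1,-\bar z_4,\bar z_3)$, and $\kk=\ii\jj$. Consider the constant $2$-forms $\Phi_2(u,v)=g(u,\jj v)$ and $\Phi_3(u,v)=g(u,\kk v)$. The $3$-Sasakian structure of $\SS^7$ has contact forms $\eta_1=\eta$, $\eta_2=\iota_N\Phi_2$ and $\eta_3=\iota_N\Phi_3$, which are dual to $-\ii p$, $-\jj p$ and $-\kk p$. Cartan's formula gives $d\eta=2\Phi$ and $d\eta_s=2\Phi_s$ for $s=2,3$. The tensors used in \cite{DGP} are $\Omega=\eta_2\wedge\Phi_2-\eta_3\wedge\Phi_3$ and the maps $\Theta$, $\widetilde\Theta$ defined by
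$$
g(\Theta(X,Y),Z)=\Omega(X,Y,Z),\qquad g(\widetilde\Theta(X,Y),Z)=\Omega(X,Y,\psi(Z)).
$$

\begin{proposition}\label{omega}
On $\SS^7$ we have $(\eta_2+\ii\eta_3)\wedge(\Phi_2+\ii\Phi_3)=-\Upsilon$. In particular, $\Omega=-\re\Upsilon$ is $\SU(4)$-invariant.
\end{proposition}

\begin{proof}
The form $\beta=\Phi_2+\ii\Phi_3$ is $\beta(u,v)=h(u,\jj v)$, that is, $\beta=-(dz_1\wedge dz_2+dz_3\wedge dz_4)$. Hence $\beta\wedge\beta=2\det$. Contracting with $N$ gives $\iota_N\beta\wedge\beta=\iota_N\det=-\Upsilon$.
\end{proof}

By \eqref{type}, $\Omega(X,Y,\psi(Z))=\im\Upsilon(X,Y,Z)$. So $\Theta$ and $\widetilde\Theta$ are the difference tensors attached to the basis $\{-\re\Upsilon,\im\Upsilon\}$ of $\mathcal C_3$, and Theorem~\ref{metric} takes the following form.

\begin{corollary}\label{seven}
The $\SU(4)$-invariant metric connections on $\SS^7$ are
$$
\nabla^g+s_1\D_1+s_2\D_2+s_3\D_3+s_4\Theta+s_5\widetilde\Theta,\qquad s_i\in\R.
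$$
Those with skew-torsion are $\nabla=\nabla^g+r\D_0+\re(q)\Theta+\im(q)\widetilde\Theta$, with torsion form\footnote{With $d\eta=2\Phi$, the coefficient of $\eta_1\wedge d\eta_1$ is $r$. The arXiv version of \cite{DGP} prints $r/2$ in this expression. Its formula for the connection agrees with ours.}
$$
\omega_\nabla=r\,\eta_1\wedge d\eta_1+\re(q)(\eta_2\wedge d\eta_2-\eta_3\wedge d\eta_3)-\im(q)(\eta_2\wedge d\eta_3+\eta_3\wedge d\eta_2).
$$
\end{corollary}

\subsection{Curvature of the $\nabla$-Einstein connections}

This subsection is not needed for Theorem~\ref{main}. It recovers the complementary results of \cite{DGP} on flatness; see \cite{CartanSchouten,AgriFri,Chrysikos} for related connections on $\SS^7$. Suppose $|q|^2=r^2$, write $q=r\zeta$ with $|\zeta|=1$, and consider the constant $4$-form
$$
\Psi=\tfrac12\,\Phi\wedge\Phi+\re(\zeta\det)
$$
on $\C^4$. On the sphere, $\varphi:=\iota_N\Psi=\eta\wedge\Phi-\re(\zeta\Upsilon)$, so that $A=r\varphi$.

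\begin{proposition}\label{flat}
The curvature of this connection is
$$
g(R^\nabla(X,Y)Z,W)=(1-r^2)\,g(R^g(X,Y)Z,W)+2r(1-r)\,\Psi(X,Y,Z,W).
$$
Consequently, $\Ric^\nabla=6(1-r^2)g$, and $\nabla$ is flat if and only if $r=1$. For $r=-1$ it is Ricci-flat, and its curvature is the nonzero $4$-form $-4\Psi$.
\end{proposition}

\begin{proof}
Define $K$ by $g(K(X,Y),Z)=\varphi(X,Y,Z)$. We first check the identity
\begin{equation}\label{G2}
g(K(X,Y),K(Z,W))=g(X,Z)g(Y,W)-g(X,W)g(Y,Z)+\Psi(X,Y,Z,W),
\end{equation}
familiar from $G_2$-geometry \cite{Bryant}. By invariance we may work at $o$. For $X,Y\in\C^3$ we have $K(X,Y)=\Phi(X,Y)\xi-\overline{\zeta\,X\times Y}$ and $K(\xi,Y)=-\ii Y$, where $\times$ is the complex bilinear cross product. Both sides of \eqref{G2} are symmetric bilinear forms in $X\wedge Y$ and $Z\wedge W$, so there are three cases. If the four vectors are horizontal, Lagrange's identity turns the left side into
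$$
\Phi(X,Y)\Phi(Z,W)+\re\big(h(X,Z)h(Y,W)-h(X,W)h(Y,Z)\big).
$$
This is the right side, because $h=g+\ii\Phi$ and $\det(X,Y,Z,W)=0$. If $X=\xi$ and the others are horizontal, both sides equal $\re(\ii\zeta\Upsilon(Y,Z,W))$. If $X=Z=\xi$ and $Y,W$ are horizontal, both equal $g(Y,W)$.

Since $\Psi$ is constant and $\iota_N\Psi$ annihilates $N$, the Gauss formula gives $\nabla^g_X\varphi=\iota_X\Psi$. Put $A=r\varphi$ and $\D=rK$ in \eqref{curv}, and recall that $R^g(X,Y)Z=g(Y,Z)X-g(X,Z)Y$. The two derivative terms add up to $2r\Psi(X,Y,Z,W)$. By \eqref{G2}, the two quadratic terms add up to $-r^2g(R^g(X,Y)Z,W)-2r^2\Psi(X,Y,Z,W)$. This proves the formula. The consequences follow because $\Psi$ is alternating and $\Psi(e_1,\ii e_1,e_2,\ii e_2)=1$, whereas $R^g$ is nonzero and satisfies the first Bianchi identity.
\end{proof}

\section{Invariant connections on $\SS^5$}

The extra tensor used in \cite{DGP} for $n=2$ is defined as follows. Let $f_1,\dots,f_7$ be the basis of the imaginary octonions with $f_if_{i+1}=f_{i+3}$ (indices modulo $7$), and let $f^1,\dots,f^7$ be the dual basis. The cross product is described by the $3$-form
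$$
\varphi_0(u,v,w)=g(u\times v,w),\qquad \varphi_0=\sum_{i=1}^7 f^i\wedge f^{i+1}\wedge f^{i+3}.
$$
Identify $\C$ with $\R\oplus\R f_7$, and $\C^3$ with $f_7^\perp$ by $z\mapsto z_1f_1+z_2f_2+z_3f_4$. This places $\SS^5$ as an equator of $\SS^6$, whose almost complex structure at $p$ is $X\mapsto p\times X$. For $X\in T_p\SS^5$, the vector $\hpsi(X)$ is the component of $p\times X$ tangent to $\SS^5$.

\begin{lemma}\label{hat}
$g(\hpsi(X),Y)=\re\Upsilon(X,Y)$ and $g(\psi(\hpsi(X)),Y)=\im\Upsilon(X,Y)$. In particular, $\hpsi$ is $\SU(3)$-invariant.
\end{lemma}

\begin{proof}
As $f_7f_1=f_3$, $f_7f_2=f_6$ and $f_7f_4=f_5$, we have $dz_1=f^1+\ii f^3$, $dz_2=f^2+\ii f^6$ and $dz_3=f^4+\ii f^5$. Writing $f^{ijk}=f^i\wedge f^j\wedge f^k$,
$$
\re(dz_1\wedge dz_2\wedge dz_3)=f^{124}+f^{235}+f^{346}+f^{561},
$$
which is the restriction of $\varphi_0$ to $f_7^\perp$. So $g(\hpsi(X),Y)=\re\det(p,X,Y)=\re\Upsilon(X,Y)$. The second formula follows from \eqref{type}, since $\psi$ is skew-adjoint.
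\end{proof}

Thus, in \eqref{PQ}, $P$ ranges over $\Span\{\psi,\hpsi,\psi\hpsi\}$ and $Q$ over $\Span\{\psi^2,\psi,\hpsi,\psi\hpsi\}$. The choices $Q=-\psi\hpsi$, $Q=\hpsi$, $P=\psi\hpsi$ and $P=\hpsi$ give four new difference tensors:
\begin{align*}
\D_4(X,Y)&=\Phi(\hpsi(X),Y)\,\xi+\eta(Y)\psi(\hpsi(X)),& \D_6(X,Y)&=\eta(X)\psi(\hpsi(Y)),\\
\D_5(X,Y)&=g(\hpsi(X),Y)\,\xi-\eta(Y)\hpsi(X),& \D_7(X,Y)&=\eta(X)\hpsi(Y).
\end{align*}
The $3$-form \eqref{skew} corresponds to $P=Q=-r\psi-\re(q)\psi\hpsi+\im(q)\hpsi$. Theorem~\ref{metric} now reads as follows.

\begin{corollary}\label{five}
The $\SU(3)$-invariant metric connections on $\SS^5$ are $\nabla^g+\sum_{i=1}^7s_i\D_i$, with $s_i\in\R$. Those with skew-torsion are $\nabla^g+r\D_0+\re(q)(\D_4-\D_6)+\im(q)(\D_5+\D_7)$.
\end{corollary}

\section{Invariant connections on $\SS^3$}

For $n=1$, $\Upsilon$ is a complex $1$-form. By \eqref{origin}, the forms $\re\Upsilon$, $\im\Upsilon$ and $-\eta$ are an invariant orthonormal coframe. Denote them by $E_1^\flat,E_2^\flat,E_3^\flat$, and the dual frame by $E_1,E_2,E_3$. The next result completes the proof of Theorem~\ref{main}.

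\begin{theorem}\label{three}
The $\SU(2)$-invariant affine connections on $\SS^3$ are
$$
\nabla_XY=\nabla^g_XY+\sum_{i,j,k=1}^3s_{ijk}E_i^\flat(X)E_j^\flat(Y)E_k,\qquad s_{ijk}\in\R.
$$
The metric ones are those with $s_{ijk}=-s_{ikj}$, and the metric ones with skew-torsion are $\nabla^g+r\D_0$. These families depend on $27$, $9$ and $1$ parameters. Every connection in the last family satisfies \eqref{einstein}, with $\Sym(\Ric^\nabla)=2(1-r^2)g$.
\end{theorem}

\begin{proof}
By transitivity, a tensor is invariant if and only if its components in an invariant frame are constant. Now apply Lemma~\ref{dictionary}. The invariant $3$-forms are the multiples $A=r\,\eta\wedge\Phi$ of the volume form $E_1^\flat\wedge E_2^\flat\wedge E_3^\flat=\eta\wedge\Phi$. For them $\langle\iota_XA,\iota_YA\rangle=r^2g(X,Y)$, and Lemma~\ref{ricci} gives the last claim.
\end{proof}

\section*{Appendix}

The table gives the number of parameters of each family of $\SU(n+1)$-invariant connections, together with the tensors $\nabla-\nabla^g$ for the last two families. The parameters $r$ and $q$ are those used in the theorems of \cite{DGP}.

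\begin{center}
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|l|l|}
\hline
Sphere & Invariant & Metric & Skew-torsion & $\nabla$-Einstein\\ \hline\hline
$\SS^{2n+1}$, $n\ge4$ & $7$ & $3$ & $1$:\quad $r\D_0$ & $r=0$\\ \hline
$\SS^7$ & $9$ & $5$ & $3$:\quad $r\D_0+\re(q)\Theta+\im(q)\widetilde\Theta$ & $|q|^2=r^2$\\ \hline
$\SS^5$ & $13$ & $7$ & $3$:\quad $r\D_0+\re(q)(\D_4-\D_6)+\im(q)(\D_5+\D_7)$ & $r=q=0$\\ \hline
$\SS^3$ & $27$ & $9$ & $1$:\quad $r\D_0$ & all $r$\\ \hline
\end{tabular}
\end{center}

\end{document}
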